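\documentclass[11pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bdry}{\partial}
\newcommand{\op}{\operatorname}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}

\title[Categorical fillings of open books]{Categorical fillings of open books and tightness in higher dimensions}
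\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We define a positivity condition on the Floer-theoretic action of the monodromy of an open book, with coefficients in an arbitrary field, and prove that in dimensions at least five it is an invariant of the supported contact structure. The condition implies tightness, as well as the nonvanishing of the Colin--Honda--Tian contact class of every strongly Weinstein supporting open book. It holds for Weinstein fillable manifolds and is preserved by Legendrian surgery and connected sum. We also give examples in which it fails in exactly a prescribed finite set of characteristics.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,\xi)$ be a closed, connected, cooriented contact manifold of dimension $2n+1\geq 5$, supported by an open book $(W;h)$ with Weinstein page $W$ and monodromy $h$, and let $\F$ be a field.

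In dimension three the Ozsv\'ath--Szab\'o contact class can be computed from any one open book, and its nonvanishing proves tightness \cite{OSz,HKM}. Colin, Honda and Tian \cite{CHT} carried this construction to higher dimensions. Their groups are not expected to be invariant under handleslides. So, although the vanishing of their class obstructs Liouville fillings, its nonvanishing for one open book gives no test for tightness. The general test available in higher dimensions has been the nonvanishing of contact homology \cite{Pa,BH}, which is defined over $\Q$ and is generated by closed Reeb orbits. The lack of other criteria is pointed out in \cite{BGMZ,Zh}.

The purpose of this paper is to extract an invariant of $(M,\xi)$ from the Lagrangian Floer theory of a page, and to show that it certifies tightness.

\subsection{The invariant}

As in \cite{CHT}, we enlarge the page by attaching Weinstein handles, so that Lagrangian disks close up to spheres. Call the result $X$ an {\em extension} of $W$, and let $\B(X)$ be the category of twisted complexes of Lagrangian spheres in $X$. A {\em categorical filling} of $(W;h)$ on $X$ is a functor $F$ from $\B(X)$ to an arbitrary dg category which fits into an exact triangle of bimodules
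$$\hom(\Phi K,L)\longrightarrow \hom(K,L)\stackrel{F}\longrightarrow \hom(FK,FL).$$
Here $\Phi$ is an autoequivalence which agrees with $h$ on isomorphism classes of spheres, and the resulting morphisms $K\to\Phi K$ must induce isomorphisms on Floer cohomology with the cocores of the added handles. We say that $(W;h)$ is {\em $\F$-fillable} if it has a categorical filling on every extension. See Definition~\ref{defn: filling} for details.

An open book is {\em strongly Weinstein} if all of its pages are Weinstein, birth-death points being allowed. These are the open books of the Giroux correspondence \cite{BHH}, and every $(M,\xi)$ has one.

\begin{thm}\label{thm: invariance}
If one strongly Weinstein open book supporting $(M,\xi)$ is $\F$-fillable, then all of them are.
\end{thm}

In this case we call $(M,\xi)$ {\em $\F$-fillable}. Theorem~\ref{thm: invariance} is proven in Section~\ref{section: invariance}, and the next two theorems in Section~\ref{section: properties}.

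\begin{thm}\label{thm: properties} $\mbox{}$
\be
\item If $(M,\xi)$ is $\F$-fillable for some field $\F$, then it is tight.
\item A Weinstein fillable contact manifold is $\F$-fillable for every $\F$.
\item Legendrian surgery preserves $\F$-fillability.
\item A connected sum is $\F$-fillable if and only if both summands are.
\ee
\end{thm}

Here ``tight'' means not overtwisted in the sense of \cite{BEM}.

\begin{thm}\label{thm: contact class}
Let $(M,\xi)$ be $\F$-fillable and let $(W,\beta,\phi;h)$ be any strongly Weinstein open book supporting it. Then $h$ is weakly $\F$-right-veering and the contact class $c^0(W,\beta,\phi;h)\in\widehat{HF}(W,\beta,\phi;h)$ of \cite{CHT} is nonzero.
\end{thm}

It is asked in \cite[Section 7.2]{CHT} whether the nonvanishing of the contact class for all supporting open books passes to a connected sum, and whether the sum is then tight. By Theorems~\ref{thm: properties} and \ref{thm: contact class}, both conclusions hold (the first for strongly Weinstein open books) whenever the summands are $\F$-fillable over a common field.

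\subsection{Examples}

For a product of positive and negative Dehn twists we obtain a test which only involves the Floer theory of finitely many spheres in $W$.

\begin{cor}\label{cor: words}
Let $(W;h)$ be strongly Weinstein, where $h$ is a word in Dehn twists. Suppose that, for some field $\F$, the word can be made positive or empty using relations in $\pi_0\op{Symp}(W,\bdry W)$ together with the following substitutions:
\begin{itemize}
\item $\tau_S\leftrightarrow\tau_{S'}$, if $S\simeq S'$ in the Fukaya category of $W$ over $\F$;
\item $\tau_S\tau_{S'}\leftrightarrow\tau_{S'}\tau_S$, if $HF(S,S';\F)=0$;
\item $\tau_S\tau_{S'}\tau_S\leftrightarrow\tau_{S'}\tau_S\tau_{S'}$, if $HF(S,S';\F)$ has rank one.
\end{itemize}
Then the supported contact structure is tight.
\end{cor}

The invariant is strictly weaker than Weinstein fillability and depends on the field. In Section~\ref{section: examples} we prove:

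\begin{thm}\label{thm: examples}
For all $n\geq 3$ and $m\geq 2$ there is a closed contact $(2n+1)$-manifold $M_m$ which is $\F$-fillable if and only if $m\neq 0$ in $\F$. In particular $M_m$ is tight and is not Weinstein fillable. All of its strongly Weinstein open books are weakly $\Q$-right-veering, but one of them is not weakly $\Z/p$-right-veering for any prime $p\mid m$.
\end{thm}

\subsection{Relation to earlier work}

A product of positive Dehn twists has a categorical filling, essentially the Fukaya--Seidel category of the corresponding Lefschetz fibration \cite{Se}. However, already in dimension three, positive factorizations do not survive destabilization \cite{Wa,BEV}. The main point of this paper is that categorical fillings do. The reason is that {\em every} categorical filling sends the capped-off cocore of a stabilizing handle to an exceptional object, and the quotient by this object fills the destabilized open book.

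The algebra has close precedents. Our functors are variants of Seidel's noncommutative divisors \cite{Se2} and of spherical functors, and Sylvan \cite{Sy} showed that a Liouville filling of an open book gives a spherical functor out of the category of the page. Lemma~\ref{lemma: sum} is a form of Barbacovi's theorem on composing spherical twists \cite{Ba}. Lemma~\ref{lemma: removal} is related to the factorization theorems of \cite{AA,HLS}. By Segal \cite{Seg} every autoequivalence is a spherical twist, so the condition on cocores cannot be dropped. Our examples borrow the idea of inverting primes by Moore spaces from \cite{LS}; for other relations between Dehn twists which depend on the characteristic see \cite{SW}.

We note three limitations. The invariant is a property of $(M,\xi)$ for each field, not a class in a homology group. Its invariance rests on the Giroux correspondence of Breen--Honda--Huang \cite{BHH}, which we quote. Finally, we do not compare it with contact homology, and we give no example in which it proves tightness while contact homology vanishes.

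\begin{q}
Is every Liouville fillable contact manifold $\F$-fillable? In characteristic zero, is $\F$-fillability equivalent to the existence of an augmentation of the contact homology algebra?
\end{q}

\section{Preliminaries}

Throughout, pages have dimension $2n\geq 4$. Our reference for Weinstein domains and cobordisms is \cite{CE}.

\subsection{Open books}

Let $(W,\beta,\phi)$ be a Weinstein domain and let $\op{Symp}(W,\bdry W)$ be the group of symplectomorphisms which are the identity near $\bdry W$. Since $H^1(W,\bdry W;\R)=0$, its elements are exact and its paths are Hamiltonian. The open book $(W;h)$ is strongly Weinstein when $\beta$ and $h^*\beta$ are joined by a path of generalized Weinstein primitives of $d\beta$ which agree near $\bdry W$.

Let $c\subset W$ be a Lagrangian disk with Legendrian boundary, let $H$ be a Weinstein $n$-handle attached along $\bdry c$, and let $\gamma$ be the union of $c$ and the core of $H$. The {\em positive stabilization} of $(W;h)$ along $c$ is $(W\cup H;\tau_\gamma\circ h)$. Composing in the other order gives a conjugate open book. A {\em homotopy} of open books is a family $(W,\beta_t;h_t)$, where the $\beta_t$ are Liouville forms.

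\begin{thm}\label{thm: Giroux} $\mbox{}$
\be
\item Every $(M,\xi)$ is supported by a strongly Weinstein open book. Any two such open books are related by positive stabilizations and destabilizations, conjugations, and Weinstein homotopies \cite[Section 1.1]{BHH}.
\item If $(M,\xi)$ is Weinstein fillable, then the monodromy can be taken to be a product of positive Dehn twists \cite{GP}, \cite[Section 1.3]{BHH}.
\item Any Legendrian sphere $\Lambda\subset M$ is a regular Lagrangian in a page of some strongly Weinstein open book \cite[Section 1.3]{HH}.
\ee
\end{thm}

A Lagrangian is {\em regular} if the Liouville vector field is tangent to it after a Weinstein homotopy. A regular sphere is the zero section of a Weinstein subdomain $D^*S^n$, again after a Weinstein homotopy \cite[Section 2]{EGL}. The open book in (3) comes from a partial open book on the complement of a standard neighborhood of $\Lambda$ (cf.\ \cite[Section 1.2]{BHH}), so its page is built by attaching handles to $D^*\Lambda$. We use (3) only for Theorem~\ref{thm: properties}(3).

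\begin{lemma}\label{lemma: strongly Weinstein}
The monodromies $h$ for which $(W;h)$ is strongly Weinstein form a group which contains the Dehn twists along regular spheres. The property is preserved when Weinstein handles are attached to $W$.
\end{lemma}

\begin{proof}
Paths of primitives can be pulled back, concatenated, reversed, and extended by constant paths. The open book $(D^*S^n;\tau)$ is a stabilization of $(D^{2n};\op{id})$ and hence is strongly Weinstein \cite[Section 1.1]{BHH}. The claim about regular spheres follows.
\end{proof}

Legendrian surgery along a sphere in a page composes the monodromy with the positive Dehn twist along that sphere, and the boundary connected sum of two open books supports the connected sum \cite{vK}.

\subsection{Extensions}

\begin{defn}
An {\em extension} of $W$ is a Weinstein domain $X=W\cup C$, where $C$ is a Weinstein cobordism with $\bdry_-C=\bdry W$. A {\em cocore of $(X,W)$} is the unstable manifold of an index $n$ critical point of $C$, provided that it is a properly embedded disk in $X$.
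\end{defn}

Cocores are Lagrangian and are disjoint from $W$. We extend $h\in \op{Symp}(W,\bdry W)$ to $X$ by the identity. If $X$ is an extension of $W'$ and $W'$ is an extension of $W$, then $X$ is an extension of $W$, and each cocore of $(X,W')$ is a cocore of $(X,W)$.

\begin{lemma}\label{lemma: common}
Let $X$ be an extension of $W$ and let $\Lambda\subset\bdry W$ be the attaching sphere of a Weinstein handle $H$. After a small contact isotopy of $\Lambda$, the Liouville flow carries $\Lambda$ into $\bdry X$. If $H$ is attached there, then $X\cup H$ is an extension of $W\cup H$, and the cocores of $(X,W)$ continue to cocores of $(X\cup H,W\cup H)$.
\end{lemma}

\begin{proof}
The stable manifolds of the critical points of $C$ meet $\bdry W$ in finitely many submanifolds of dimension at most $n-1$. Since $\dim\Lambda\leq n-1$ and $\dim\bdry W=2n-1$, a generic contact isotopy moves $\Lambda$ off of them. Then $\Lambda$ flows to $\bdry X$. The stable manifold of the critical point of $H$ flows back to $\bdry W$, so no trajectory joins this point to a critical point of $C$. In particular the cocores remain properly embedded. By the rearrangement lemma of Morse theory we may change the Morse function, keeping the Liouville vector field, so that the critical point of $H$ is the lowest one outside $W$. The sublevel set just above it is $W\cup H$.
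\end{proof}

\subsection{Fukaya categories}

All complexes and dg categories are $\Z/2$-graded and $\F$-linear. We write $\hom$ for a morphism complex, $\Hom$ for its total cohomology, and $\simeq$ for an isomorphism of degree zero in a homotopy or derived category. The {\em fiber} of a morphism is its cone shifted by $[-1]$.

Let $\B$ be a pretriangulated dg category whose $\Hom$ spaces are finite-dimensional. An object $S$ is {\em spherical} if $\Hom(S,S)\simeq H^*(S^n;\F)$ as an algebra and, for all $K$, the pairing
$$\Hom(K,S)\otimes\Hom(S,K)\to\Hom(S,S)\to H^n(S^n;\F)$$
is perfect. Thus every endomorphism of $S$ is invertible or nilpotent. The twist
$$T_SK=\op{Cone}(\hom(S,K)\otimes S\to K)$$
is an autoequivalence, and $T_SS\simeq S[1-n]$; see \cite{ST} and \cite[Section 5]{Se}.

For a Weinstein domain $X$, let $\B(X)$ be a dg model for the twisted complexes over the Fukaya category whose objects are the oriented Lagrangian spheres in $X$. These spheres are exact and have unique spin structures. Floer cohomology with a properly embedded Lagrangian disk $D$ extends to cohomological functors $\Hom(-,D)$ and $\Hom(D,-)$ on $\B(X)$. We use the following standard facts.
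\be
\item[(F1)] Lagrangian spheres are spherical. The pairing above is also perfect when $K$ is a disk $D$.
\item[(F2)] $\tau_S^{\pm1}(L)\simeq T_S^{\pm1}L$ for Lagrangian spheres $S,L$ \cite[Corollary 17.17]{Se}.
\item[(F3)] If $X'$ is an extension of $X$, then $\B(X)$ is a full subcategory of $\B(X')$. The functor $\Hom(-,D)$ on $\B(X)$ does not change when $D$ is continued to $\bdry X'$ by the Liouville flow. This is the integrated maximum principle \cite[Lemma 7.2]{AS}.
\ee
The book \cite{Se} assumes $2c_1=0$ in order to have $\Z$-gradings. We use the usual variant without this assumption, in which orientations supply a $\Z/2$-grading.

\section{Divisors}\label{section: divisors}

This section is purely algebraic. Let $\B$ be a pretriangulated dg category with finite-dimensional $\Hom$ spaces, and let $\N\subset\B$ be a {\em thick} subcategory, i.e., a full subcategory closed under isomorphisms, shifts, cones, and direct summands.

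\subsection{Definition}

A bimodule $Q(K,L)$ is contravariant in $K$ and covariant in $L$. Tensor products of bimodules are derived and are written
$$(Q_1\otimes_\B Q_2)(K,L)=Q_1(K,-)\otimes_\B Q_2(-,L).$$
Let $\Delta(K,L)=\hom(K,L)$, and for an autoequivalence $\Phi$ let $\Delta_\Phi(K,L)=\hom(\Phi K,L)$. Then $\Delta_{\Phi_1}\otimes_\B\Delta_{\Phi_2}\simeq\Delta_{\Phi_2\Phi_1}$.

A dg functor $F:\B\to\A$ gives a bimodule $A_F(K,L)=\hom_\A(FK,FL)$ and an exact triangle
\begin{equation}\label{eqn: ideal}
I_F\to\Delta\to A_F\to I_F[1],
\end{equation}
which defines $I_F$.

\begin{defn}
The functor $F$ is a {\em divisor with monodromy $\Phi$} if $\Phi$ is an autoequivalence of $\B$ and $I_F\simeq\Delta_\Phi$.
\end{defn}

The name comes from the restriction of perfect complexes to an effective Cartier divisor. By the Yoneda lemma, $I_F(K,-)\to\hom(K,-)$ is precomposition with a morphism $s_K:K\to\Phi K$. If $Y_K$ is the fiber of $s_K$, then
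\begin{equation}\label{eqn: Y}
A_F(K,-)\simeq\hom(Y_K,-).
\end{equation}

\begin{defn}
The divisor $F$ is {\em supported in $\N$} if $Y_K\in\N$ for all $K$.
\end{defn}

\begin{lemma}\label{lemma: basic} $\mbox{}$
\be
\item The zero functor is a divisor supported in $\N$ with monodromy $\op{id}$.
\item If $S\in\N$ is spherical, then the functor $\hom(S,-)$ to complexes is a divisor supported in $\N$ with monodromy $T_S$.
\item Let $F$ be a divisor supported in $\N$, and suppose that its monodromy $\Phi$ restricts to an autoequivalence of a full pretriangulated subcategory $\B'$. Then $F|_{\B'}$ is a divisor supported in $\N\cap\B'$ with monodromy $\Phi|_{\B'}$.
\ee
\end{lemma}

\begin{proof}
(1) and (3) are immediate. In (2) we have $A_F(K,L)\simeq\hom(\hom(S,K)\otimes S,L)$, and $\Delta\to A_F$ is precomposition with the evaluation map. Its fiber is $\hom(T_SK,L)$, and $Y_K\simeq\hom(S,K)\otimes S$.
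\end{proof}

\subsection{Sums}

\begin{lemma}[cf.\ \cite{Ba}]\label{lemma: sum}
If $F_1,F_2$ are divisors supported in $\N$ with monodromies $\Phi_1,\Phi_2$, then there is a divisor supported in $\N$ with monodromy $\Phi_2\Phi_1$.
\end{lemma}

\begin{proof}
Write $A_i=A_{F_i}$ and $I_i=I_{F_i}$. We may assume that the target $\A_i$ of $F_i$ has the same objects as $\B$ and has morphism complexes $A_i$. After replacing $\A_2$ by a quasi-isomorphic semifree extension of $\B$, the ordinary tensor product $Q=A_1\otimes_\B A_2$ computes the derived one.

Let $\mathcal{G}$ be the dg category which contains $\A_1$ and $\A_2$ as disjoint full subcategories, with
$$\hom(F_1K,F_2L)=Q(K,L),\qquad \hom(F_2K,F_1L)=0.$$
The elements $1\otimes 1\in Q(K,K)$ form a closed natural transformation $F_1\to F_2$. Its cone is a dg functor $F$ from $\B$ to the twisted complexes over $\mathcal{G}$, and $A_F$ is the fiber of the difference map $A_1\oplus A_2\to Q$.

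The projection $A_F\to A_1$ is compatible with the maps from $\Delta$. Its fiber is that of $A_2\to A_1\otimes_\B A_2$, so there is an exact triangle
\begin{equation}\label{eqn: sum}
I_1\otimes_\B A_2\to A_F\to A_1.
\end{equation}
Hence $I_F$ is the fiber of the unit map $I_1\to I_1\otimes_\B A_2$, namely $I_1\otimes_\B I_2\simeq\Delta_{\Phi_2\Phi_1}$. Finally, $(I_1\otimes_\B A_2)(K,-)\simeq A_2(\Phi_1K,-)$ and $A_1(K,-)$ are corepresented by objects of $\N$. By \eqref{eqn: sum}, so is $A_F(K,-)$.
\end{proof}

\subsection{Removing a twist}

The next lemma is the key step. It makes no assumption on the target of $F$.

\begin{lemma}\label{lemma: removal}
Let $F:\B\to\A$ be a divisor supported in $\N$ with monodromy $\Phi$. Suppose that $S\in\N$ and $a\notin\N$ are spherical objects such that $\Hom(S,a)$ has rank one and $\Phi a\simeq T_Sa$. Then there is a divisor supported in $\N$ with monodromy $T_S^{-1}\Phi$.
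\end{lemma}

\begin{proof}
Shift $S$ so that $\Hom(S,a)$ is in degree zero. There is then an exact triangle
\begin{equation}\label{eqn: triangle}
S\to a\stackrel{\iota}\to\Phi a\to S[1].
\end{equation}
Since $a$ is spherical, $\Hom(a,S)$ has rank one and injects into the rank two space $\Hom(a,a)$. Hence $\Hom(a,\Phi a)$ has rank one. It is spanned by $\iota$, since $a\notin\N$ is not a summand of $S$. Also, $\Hom(\Phi a,S)\simeq\Hom(a,T_S^{-1}S)$ has rank one. Let $E=Fa$.

\s\n
{\em Step 1.} We claim that $\hom_\A(E,F-)\simeq\hom(S,-)$ and $\Hom_\A(E,E)=\F$.

If $s_a$ were zero, then $a$ would be a summand of $Y_a\in\N$. So $s_a$ is a nonzero multiple of $\iota$, and $Y_a\simeq S$ by \eqref{eqn: triangle}. The first claim now follows from \eqref{eqn: Y}. Evaluating at $a$ gives the second.

\s\n
{\em Step 2.} We claim that $\hom_\A(F-,E)\simeq\hom(\Phi-,S[1])$.

By \eqref{eqn: ideal}, the left-hand side is the cone of a module map
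$$\hom(\Phi-,a)\to\hom(-,a)\simeq\hom(\Phi-,\Phi a).$$
Since $\Phi$ is an equivalence, this map is composition with a morphism $t:a\to\Phi a$. If $t$ were zero, then evaluating at $a$ would show that $\Hom_\A(E,E)$ contains $\Hom(a,a)$, contradicting Step 1. So $t$ is a nonzero multiple of $\iota$ and its cone is $S[1]$.

\s\n
{\em Step 3.} Let $F'$ be the composition of $F$ with the functor to the dg quotient $\A/E$ \cite{Dr}. The morphism complexes of the quotient are the cones of the composition maps
$$\hom(x,E)\otimes_{\hom(E,E)}\hom(E,y)\to\hom(x,y).$$
By Step 1 the derived tensor product may be taken over $\F$. Let $R(K,L)=\hom(\Phi K,S)\otimes\hom(S,L)$. Steps 1 and 2 give an exact triangle of bimodules
\begin{equation}\label{eqn: quotient}
R[1]\to A_F\to A_{F'}.
\end{equation}
The octahedral axiom for $\Delta\to A_F\to A_{F'}$ gives an exact triangle $I_F\to I_{F'}\to R[1]$. Thus $I_{F'}$ is the cone of a bimodule map $\delta:R\to\Delta_\Phi$. By the Yoneda lemma in both variables,
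$$\delta(f\otimes g)=g\circ u\circ f$$
for some $u\in\Hom(S,S)$ of degree zero.

\s\n
{\em Step 4.} We claim that $u$ is invertible.

If not, $u$ is nilpotent and so acts by zero on the rank one space $\Hom(\Phi a,S)$. By the Yoneda lemma the module map $\delta(a,-)$ is then zero. Hence $I_{F'}(a,-)$ is corepresented by the direct sum of $\Phi a$ and a shift of $S$. On the other hand $F'a\simeq 0$, so $I_{F'}(a,-)$ is corepresented by $a$. This is a contradiction, since $\Hom(a,a)$ has rank two and the endomorphism algebra of the direct sum has rank at least four.

\s
Since $u$ is invertible, $I_{F'}$ is isomorphic to the cone of the composition map, i.e.,
$$I_{F'}(K,L)\simeq\hom(\Phi K,T_SL)\simeq\hom(T_S^{-1}\Phi K,L)$$
as bimodules. Finally, \eqref{eqn: quotient} shows that $A_{F'}(K,-)$ is corepresented by an object built from $Y_K$ and shifts of $S$. This object lies in $\N$.
\end{proof}

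\section{Categorical fillings and invariance}\label{section: invariance}

\subsection{Definition of a categorical filling}

For an extension $X$ of $W$, define the thick subcategory
$$\N(X,W)=\{K\in\B(X)~|~\Hom(K,D)=0\mbox{ for every cocore $D$ of $(X,W)$}\}.$$
It contains every Lagrangian sphere in $W$.

\begin{defn}\label{defn: filling}
A {\em categorical filling of $(W;h)$ on $X$} is a divisor on $\B(X)$, supported in $\N(X,W)$, whose monodromy $\Phi$ satisfies $\Phi L\simeq h(L)$ for every oriented Lagrangian sphere $L\subset X$. The open book $(W;h)$ is {\em $\F$-fillable} if it has a categorical filling on every extension of $W$.
\end{defn}

The isomorphisms $\Phi L\simeq h(L)$ need not be natural, and the fillings on different extensions need not be related.

\begin{lemma}\label{lemma: monoid} $\mbox{}$
\be
\item The set of $h$ for which $(W;h)$ is $\F$-fillable is a monoid which contains all positive Dehn twists.
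\item If $(W;h)$ is $\F$-fillable and $W'$ is an extension of $W$, then $(W';h)$ is $\F$-fillable.
\ee
\end{lemma}

\begin{proof}
(1) follows from Lemmas~\ref{lemma: basic} and \ref{lemma: sum} and (F2). For (2), an extension $X$ of $W'$ is an extension of $W$, and $\N(X,W)\subset\N(X,W')$.
\end{proof}

\subsection{Invariance under homotopies and conjugations}

\begin{lemma}\label{lemma: homotopy}
$\F$-fillability is invariant under conjugations and homotopies of open books with Weinstein pages.
\end{lemma}

\begin{proof}
An isotopy of $h$ moves each $h(L)$ by a Hamiltonian isotopy and so has no effect. By \cite[Proposition 11.8]{CE}, a Liouville homotopy is induced by a family of symplectomorphisms of the completions which preserve the Liouville forms outside a compact set. It therefore suffices to compare $(W_0;h_0)$ and $(W_1;h_1)$ when such a symplectomorphism $g:\widehat W_0\to\widehat W_1$ conjugates $h_0$ to $h_1$.

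Let $X_1=W_1\cup C$ be an extension. Insert a long trivial cobordism between $W_1$ and a rescaled copy of $C$. The Liouville flow identifies the result with $X_1$ up to scale, matching the cocores and changing $h_1$ by an isotopy. We may therefore assume that $C$ is attached along a hypersurface of $\widehat W_1$ which lies far out in the end. Attaching $C$ to the preimage of this hypersurface under $g$ gives an extension $X_0$ of $W_0$. Then $g$ extends to a symplectomorphism $X_0\to X_1$ which matches the monodromies, the cocores, and the Liouville forms near the boundary. It identifies the categorical fillings on the two sides.
\end{proof}

\subsection{Invariance under stabilizations}

\begin{prop}\label{prop: stabilization}
Let $(W';h')=(W\cup H;\tau_\gamma\circ h)$ be a positive stabilization of $(W;h)$. Then $(W';h')$ is $\F$-fillable if and only if $(W;h)$ is.
\end{prop}

\begin{proof}
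If $(W;h)$ is $\F$-fillable, then so is $(W';h')$ by Lemma~\ref{lemma: monoid}.

Conversely, suppose that $(W';h')$ is $\F$-fillable, and let $X$ be an extension of $W$. By Lemma~\ref{lemma: homotopy} we may perturb the stabilizing disk. Lemma~\ref{lemma: common} then makes $X\cup H$ an extension of $W'$. Attach one more $n$-handle $H'$ along the boundary of the cocore of $H$, and let
$$X'=X\cup H\cup H',\qquad \N=\N(X',W').$$

Let $a$ be the sphere formed by the cocore of $H$ and the core of $H'$. It meets the cocore of $H'$ transversely in one point, so $a\notin\N$. It also meets $\gamma\in\N$ transversely in one point. Since $a$ is disjoint from $W$,
$$h'(a)=\tau_\gamma(a)\simeq T_\gamma a.$$

Choose a categorical filling of $(W';h')$ on $X'$ with monodromy $\Phi$. Lemma~\ref{lemma: removal} applies with $S=\gamma$ and gives a divisor on $\B(X')$, supported in $\N$, with monodromy $\Psi=T_\gamma^{-1}\Phi$. For every sphere $L$,
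$$\Psi L\simeq\tau_\gamma^{-1}(h'(L))=h(L).$$
Since $h$ permutes the spheres in $X$, the functor $\Psi$ restricts to an autoequivalence of $\B(X)$. The cocores of $(X,W)$ continue to cocores of $(X',W')$, so $\N\cap\B(X)\subset\N(X,W)$ by (F3). Lemma~\ref{lemma: basic}(3) now gives a categorical filling of $(W;h)$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: invariance}]
Combine Theorem~\ref{thm: Giroux}(1), Lemma~\ref{lemma: homotopy}, and Proposition~\ref{prop: stabilization}.
\end{proof}

\section{Properties of the invariant}\label{section: properties}

\subsection{Overtwisted contact structures}

\begin{lemma}\label{lemma: obstruction}
Let $\N=\N(X,W)$, and let $P\in\N$ and $K\notin\N$ be spherical. If some morphism $T_PK\to K$ has its cone in $\N$, then $\Hom(P,K)=0$.
\end{lemma}

\begin{proof}
Choose a cocore $D$ with $\Hom(K,D)\neq0$. The composition $K\to T_PK\to K$ induces an isomorphism on $\Hom(K,D)$. It is therefore not nilpotent, and hence is invertible. Thus $K\to T_PK$ is split injective and the evaluation map $\hom(P,K)\otimes P\to K$ is zero. This means that $\Hom(P,K)=0$.
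\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: properties}(1)]
Suppose that $(M,\xi)$ is overtwisted. The open book $(D^*S^n;\tau_P^{-1})$, where $P$ is the zero section, supports an overtwisted structure $\xi_-$ on $S^{2n+1}$ \cite{CMP}. Homotopy classes of almost contact structures on the sphere form a group under connected sum. By the existence theorem of \cite{BEM}, there is thus a contact structure $\xi_0$ on $M$ such that $\xi_0\#\xi_-$ is homotopic to $\xi$ as an almost contact structure. Both are overtwisted, so they are isotopic \cite{BEM}.

Let $(W_0;h_0)$ be a strongly Weinstein open book for $\xi_0$. Then
$$(W;h)=(W_0\natural D^*S^n;\,h_0\circ\tau_P^{-1})$$
supports $\xi$ and is strongly Weinstein by Lemma~\ref{lemma: strongly Weinstein}. Let $X$ be obtained by capping off a cotangent fiber of $D^*S^n$ to a sphere $a$, and let $K=h(a)=\tau_P^{-1}(a)$. Then $K\notin\N(X,W)$ and $\Hom(P,K)$ has rank one. A categorical filling on $X$ would give a morphism $s_a:T_PK\simeq a\to K$ with cone in $\N(X,W)$, contradicting Lemma~\ref{lemma: obstruction}. By Theorem~\ref{thm: invariance}, $(M,\xi)$ is not $\F$-fillable.
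\end{proof}

\subsection{Fillings, surgeries, and connected sums}

\begin{proof}[Proof of Theorem~\ref{thm: properties}(2)--(4)]
(2) follows from Theorem~\ref{thm: Giroux}(2) and Lemma~\ref{lemma: monoid}(1).

(3) By Theorem~\ref{thm: Giroux}(3), the surgery sphere $\Lambda$ is a regular Lagrangian in the page of a strongly Weinstein open book $(W;h)$. This open book is $\F$-fillable by Theorem~\ref{thm: invariance}. The surgered manifold is supported by $(W;\tau_\Lambda\circ h)$, which is strongly Weinstein by Lemma~\ref{lemma: strongly Weinstein} and $\F$-fillable by Lemma~\ref{lemma: monoid}.

(4) Let $(W_i;h_i)$, $i=1,2$, be strongly Weinstein open books for the summands. The connected sum is supported by the strongly Weinstein open book $(W;h)=(W_1\natural W_2;h_1\circ h_2)$. Since $W$ is an extension of each $W_i$, the ``if'' direction follows from Lemma~\ref{lemma: monoid}.

Conversely, let $X_1$ be an extension of $W_1$. By Lemma~\ref{lemma: common} applied to the $1$-handle, $X=X_1\natural W_2$ is an extension of $W$, and the cocores of $(X_1,W_1)$ are cocores of $(X,W)$. On $X_1$ we have $h=h_1$. By Lemma~\ref{lemma: basic}(3), a categorical filling of $(W;h)$ on $X$ restricts to one of $(W_1;h_1)$ on $X_1$. The same argument applies to $W_2$.
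\end{proof}

\subsection{The contact class}

We recall the contact class of a Lagrangian disk $c\subset W$ with Legendrian boundary, in the capped-off model of \cite[Sections 2.2, 7.1 and 8.1]{CHT}. Let $X$ be obtained by attaching a handle along $\bdry c$, let $a$ be the union of $c$ and the core, and let $D$ be the cocore.

Choose a Hamiltonian $f$ such that $f|_a$ has exactly two critical points: a maximum in $W$, and a minimum $x$ on the core, close to but different from its center. We require that $df(x)=0$ and that $f=C-e^\sigma$ near $\bdry c$, where $\sigma$ is the Liouville coordinate and $C$ is a constant. Let $a'$ be the image of $h(a)$ under the time-$\epsilon$ flow of $f$, with the sign convention for which $x$ is the top-degree generator of $CF(a',a)$ when $h=\op{id}$. Then $x$ is the only point of $a'\cap a$ outside $W$, and the contact class of $c$ is $[x]\in\Hom(a',a)$. The monodromy is {\em weakly $\F$-right-veering} if this class is nonzero for every regular disk $c$.

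Let $p\in\Hom(a',D)$ and $q\in\Hom(D,a)$ be the classes of the unique intersection points.

\begin{lemma}\label{lemma: product}
$q\circ p=\pm[x]$.
\end{lemma}

\begin{proof}
Let $Z$ be the Liouville vector field. Outside $W$ the Liouville form vanishes on $a$ and $D$. On $a'$ it is exact, and we let $G$ be a primitive, with its sign changed if necessary so that a triangle with inputs $p,q$ and output $x$ has area $G(p)-G(x)$. Up to a constant,
$$G=\epsilon(f-Zf)+O(\epsilon^2)$$
outside $W$. The sign can be read off from the case $h=\op{id}$, in which $q\circ p$ is computed by the thin triangle along the gradient trajectory from $q$ to $x$.

Along the connected Legendrian $a'\cap\bdry W$ the function $G$ has a constant value $G_\bdry=\epsilon C+O(\epsilon^2)$. Since $Z$ vanishes at $q$, we have $G(p)=\epsilon f(q)+O(\epsilon^2)<G_\bdry$. Take the almost complex structure to be of contact type along $\bdry W$, and suppose that a holomorphic triangle with inputs $p,q$ has its output in $W$. Apply Stokes' theorem to the part of the triangle outside $W$. The portion of its boundary in $\bdry W$ contributes a nonpositive amount, as in \cite[Lemma 7.2]{AS}. Its area is therefore at most $G(p)-G_\bdry<0$, which is impossible.

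Hence every triangle has output $x$. As $x$ approaches the center of the handle, the area $G(p)-G(x)$ tends to zero. By Gromov compactness the triangles then stay near the center, so their count does not depend on $h$. For $h=\op{id}$ the count is $\pm1$.
\end{proof}

\begin{lemma}\label{lemma: veering}
The contact class of $c$ is nonzero if and only if some morphism $s:a\to h(a)$ has its cone in $\N(X,W)$.
\end{lemma}

\begin{proof}
Identify $h(a)$ with $a'$. The spaces $\Hom(a,D)$ and $\Hom(a',D)$ have rank one and lie in the same degree, and $D$ is the only cocore. So the cone of $s$ lies in $\N(X,W)$ exactly when $p\circ s\neq0$. By (F1) for the pair $(a,D)$, this holds exactly when $q\circ p\circ s$ has a nonzero component in $H^n(a)$. By (F1) for the pair $(a,a')$, such an $s$ exists exactly when $q\circ p\neq0$. Now apply Lemma~\ref{lemma: product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: contact class}]
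By Theorem~\ref{thm: invariance}, $(W;h)$ is $\F$-fillable. Lemma~\ref{lemma: veering} with $s=s_a$ shows that the contact class of every Lagrangian disk is nonzero over $\F$.

Let $a_1,\dots,a_\kappa$ be the capped-off basis of Lagrangian disks for $(W,\beta,\phi)$. The complex $\widehat{CF}(W,\beta,\phi;h)$ is defined over power series in $\hbar$ with coefficients in a Novikov ring over $H_2(M;\Z)$. The latter is just a group ring, since the symplectic form is exact. Map the coefficients to $\F$ by $\hbar\mapsto0$ and $e^A\mapsto1$.

A curve of Euler characteristic $\chi$ has weight $\hbar^{\kappa-\chi}$, so the specialized differential only counts disjoint unions of $\kappa$ strips. It preserves the permutation underlying a generator, and the summand of the identity permutation is $\bigotimes_iCF(a_i',a_i)$. The class $c^0$ maps to $[x_1]\otimes\dots\otimes[x_\kappa]$, which is nonzero by the K\"unneth formula. Hence $c^0\neq0$.
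\end{proof}

\section{Examples}\label{section: examples}

\subsection{Words in Dehn twists}

\begin{proof}[Proof of Corollary~\ref{cor: words}]
If $S\simeq S'$ in $\B(W)$, then $\tau_S^{\pm1}(L)\simeq\tau_{S'}^{\pm1}(L)$ for every sphere $L$ in every extension, by (F2) and (F3). So the first substitution does not affect $\F$-fillability. The other two reduce to the first and the relation $g\tau_Sg^{-1}=\tau_{g(S)}$. Indeed, $\tau_{S'}(S)\simeq S$ if $\Hom(S',S)=0$, and $\tau_S\tau_{S'}(S)\simeq S'$ up to a shift if $\Hom(S',S)$ has rank one \cite{ST}. The corollary now follows from Lemma~\ref{lemma: monoid}(1) and Theorem~\ref{thm: properties}(1).
\end{proof}

\subsection{Two spheres with torsion Floer cohomology}

Fix $n\geq3$ and $m\geq2$. Let $V=S^1\times\C\times\R^{n-3}$ with coordinates $(\theta,z,w)$, and let
$$f=\op{Re}(e^{-i\theta}z^m)+|w|^2.$$
The critical set of $f$ is the circle $O=\{z=0,w=0\}$. Let $v$ be the generator of the flow $(\theta,z,w)\mapsto(\theta,e^{t/m}z,e^{t/2}w)$, so that $v(f)=f$.

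On $T^*V$, let $Z$ be the sum of the canonical Liouville vector field and the cotangent lift of $v$. It is a Liouville vector field which vanishes on $O$ and is linear in the normal directions, with eigenvalues among $1,\tfrac1m,1-\tfrac1m,\tfrac12$. A round tube $W_0\simeq S^1\times D^{2n-1}$ about $O$ is therefore a Liouville domain.

Since $v(f)=f$, the fiberwise translations $\psi_t$ by $t\,df$ preserve $Z$. Hence $Z$ is tangent to the zero section $N_0$ and to the graph $N_1=\psi_1(N_0)$. These Lagrangians meet exactly along $O$. Each $N_i\cap W_0$ is a copy of $S^1\times D^{n-1}$, and their Legendrian boundaries are disjoint.

Attach a copy of $D^*(D^2\times S^{n-2})$ along each of the two boundaries. This amounts to attaching a Weinstein $2$-handle followed by an $n$-handle. Call the result $W$. The Lagrangians $N_0\cap W_0$ and $N_1\cap W_0$ close up to spheres $S$ and $P$. We use the same gluing map for both, identifying $N_1$ with $N_0$ by projection, so that the spin structures of $S$ and $P$ agree along $O$.

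To make $W$ Weinstein, perturb $Z$ near $O$ by the Hamiltonian vector field of a cutoff of $\epsilon p_\theta\sin\theta$, where $p_\theta$ is dual to $\theta$. The result has two nondegenerate zeros on $O$ and is still tangent to $S$. Conjugating the perturbation by $\psi_t$, $t\in[0,1]$, gives a Weinstein homotopy to a vector field which is tangent to $P$. Thus both $S$ and $P$ are regular.

\begin{lemma}\label{lemma: torsion}
$\Hom(P,S)=0$ if and only if $m\neq0$ in $\F$.
\end{lemma}

\begin{proof}
We have $P\cap S=O$, and the unperturbed Liouville form vanishes on both spheres. After a small perturbation of $P$ near $O$, all Floer strips therefore have small area and stay near $O$. So $\Hom(P,S)$ is the local Floer cohomology of $(N_1,N_0)$ along $O$; cf.\ \cite{Po}. This group does not change when $f$ is scaled down, since the intersection remains equal to $O$. By Floer's comparison with Morse theory \cite{Fl} it is, up to a shift and duality, the local Morse homology of $f$ at $O$. The coefficients are untwisted because the spin structures agree.

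By homogeneity, the local Morse homology is $H_*(\{f\leq0\},\{f<0\};\F)$. The set $\{f\leq0\}$ deformation retracts to $O$. The set $\{f<0\}$ deformation retracts to the circle $\{w=0,\ z^m=-e^{i\theta}\}$, which covers $O$ with degree $m$. The relative homology is thus the homology of the complex $\F\stackrel{m}\to\F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: examples}}

Let $M_m$ be supported by $(W;h)$, where
$$h=\tau_P\tau_S\tau_P^{-1}\tau_S^{-1}=\tau_{S'}\tau_S^{-1},\qquad S'=\tau_P(S).$$
This open book is strongly Weinstein by Lemma~\ref{lemma: strongly Weinstein}.

\s\n
{\em Case 1.} Suppose that $m\neq0$ in $\F$. Then $S'\simeq S$ by Lemma~\ref{lemma: torsion} and (F2). Hence $h(L)\simeq L$ for every sphere $L$ in every extension, and the zero functor is a categorical filling.

\s\n
{\em Case 2.} Suppose that $m=0$ in $\F$. Let $c$ be the cocore of the $n$-handle which closes up $S$. It is a regular disk which meets $S$ in one point and is disjoint from $P$. Cap it off to a sphere $a\subset X$, and let $\N=\N(X,W)$.

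Suppose that a morphism $a\to h(a)$ has its cone in $\N$. The functor $T_{S'}^{-1}$ preserves $\N$, since $S'\in\N$. Applying it gives a morphism $\tau_{S'}^{-1}(a)\to K$ with cone in $\N$, where $K=\tau_S^{-1}(a)\notin\N$. Since $a$ is disjoint from $P$,
$$\tau_{S'}^{-1}(a)=\tau_P\tau_S^{-1}\tau_P^{-1}(a)=\tau_P(K).$$
Lemma~\ref{lemma: obstruction} now gives $\Hom(P,K)=0$. But the cone of $K\to T_SK\simeq a$ is a shift of $S$, and $\Hom(P,a)=0$. Hence $\Hom(P,S)=0$, contradicting Lemma~\ref{lemma: torsion}.

So there is no such morphism. It follows that $(W;h)$ is not $\F$-fillable and, by Lemma~\ref{lemma: veering}, that $h$ is not weakly $\F$-right-veering.

\s
The remaining assertions follow from Theorems~\ref{thm: invariance}, \ref{thm: properties}, and \ref{thm: contact class}. \qed

\end{document}
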